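# Wilson Lines and Exact Transition Probabilities at All Genus in $\mathcal N=4$ SYM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Brown, de Mello Koch, Ramgoolam and Toumbas showed that the probability for a half-BPS state to be detected as $n$ separate objects is normalized by a correlator on a four-manifold of genus $n-1$. They evaluated it for $n=2$ with free scalar propagators and conjectured a formula for larger $n$. We compute this normalization in the long-neck limit for every genus, rank and Schur operator, at any coupling. The conjecture holds for ungauged fields, with an optimal constant. In the gauge theory, Wilson lines through the necks change the answer by an exponentially large factor, already at genus one, and the Schur channels then carry all the probability. An AdS giant of charge $N$ splits into equal halves with probability $\sqrt{2/(3\pi N)}$ at large $N$, where the earlier result was of order $(16/27)^N$. We determine the fragments of systems of $o(N)$ giants, prove that symmetric detectors see fragments of the same shape for any Schur LLM geometry, and solve the two-body splitting of an LLM ring exactly.

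## 1 Introduction

In the AdS/CFT correspondence, giant gravitons [1] and rotationally symmetric LLM geometries [2] are dual to Schur polynomials in one complex scalar [3]. Their extremal correlators are known at finite $N$ [3,4], so the splitting of a brane or of a whole spacetime can be studied exactly. Turning a correlator into a probability requires a normalization. Brown, de Mello Koch, Ramgoolam and Toumbas [5] identified it: for $n$ separately detected objects it is a two-point function on a four-manifold $\Sigma_4(G)$ of genus $G=n-1$.

This prescription has been extended to $SU(N)$ [6] and to ABJ(M) theories [7]. There has also been much work on the growth of individual correlators of heavy operators [8–11], and $\Sigma_4(2)$ has been used to constrain OPE coefficients in general CFTs [12,13]. To our knowledge, the normalizing correlator has not been computed for Schur operators in the gauged theory at any positive genus.

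Here we compute it at all genus, in the long-neck limit used in [5]. The answer is eq. (3.4). It resolves two questions left open in [5] and corrects the genus one probabilities given there. We then work out the resulting distributions of fragments.

- With symmetric detectors, AdS giants divide evenly and sphere giants stay whole. This holds for any system of $o(N)$ giants.
- For any Schur state of LLM size, symmetric detectors see macroscopically different fragments with probability at most $e^{-cN^2}$.
- An LLM ring splits into two exact rings with a probability that has a nonzero large $N$ limit. Splitting ceases at a sharp value of the asymmetry between the detectors.

Section 2 recalls the background and the two puzzles. Section 3 derives the normalization from factorization. Section 4 recovers it from a direct calculation on $\Sigma_4(G)$ and proves the conjecture of [5] for ungauged fields. Section 5 gives the probabilities. Their derivations are in Appendices A–D, and the mathematical results we quote are stated in Appendix E.

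## 2 Transitions among giants: two puzzles

### 2.1 Half-BPS correlators: a brief review

The gauge group is $U(N)$, and $\langle\Phi^{\dagger i}_{\ j}(x)\Phi^k_l(y)\rangle=\delta^i_l\delta^k_j/|x-y|^2$. Let $R$ be a Young diagram with $\Delta$ boxes and at most $N$ rows. We write $R(x)$ for the Schur operator $\chi_R(\Phi)(x)$. A row $[L]$ describes an AdS giant and a column $[1^L]$ describes a sphere giant.

A *channel* is an ordered list $\mathbf R=(R_1,\dots,R_n)$ of diagrams, possibly empty, with $\Delta_a$ boxes and $\sum_a\Delta_a=\Delta$. Let $g=g(R_1,\dots,R_n;R)$ be the Littlewood–Richardson (LR) coefficient. The Schur operators are orthogonal with squared norms $f_R$, and [3,4]

$$
\Big\langle \prod_a R_a^\dagger(y_a)\,R(x)\Big\rangle=\frac{g\,f_R}{\prod_a|x-y_a|^{2\Delta_a}},\qquad f_R=\prod_{(i,j)\in R}(N-i+j).\tag{2.1}
$$

Dividing the squared correlator by the separate norms leaves the color factor

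$$
C(\mathbf R;R)=\frac{g^2f_R}{f_{R_1}\cdots f_{R_n}},\tag{2.2}
$$

which can grow exponentially with $\Delta$.

At nonzero coupling we rely on three standard properties of the theory.

1. Correlators on glued manifolds factorize into sums over gauge-invariant local operators, and these sums converge for sufficiently thin necks. This is the framework of [5].
2. Every operator has dimension $E\ge J$, where $J$ is the $R$-charge under which $\Phi$ has charge one. The operators with $E=J$ are spanned by the $\chi_R(\Phi)$ [3,14].
3. The extremal correlators (2.1) are not renormalized [15].

### 2.2 Statement of the puzzles

Ref. [5] placed $R$ and $R^\dagger$ at opposite points of a long circle in $S^3\times S^1$ and obtained $P(R\to R_1,R_2)=2^{-\Delta}C$. For $n$ symmetrically placed detectors it proposed

$$
P(R\to\mathbf R)=k_n^{-\Delta}\,C(\mathbf R;R),\tag{2.3}
$$

with $k_n=n$ offered as a guess. The first puzzle is whether (2.3) holds, and with which constant.

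The second puzzle is that the genus one probabilities, summed over Schur channels, add up to less than one. Ref. [5] attributed the deficit to other outgoing states. For giants the deficit is almost the whole probability. Yet property 2 says that every other state of the same charge has higher energy, so it should not survive propagation along a long neck.

## 3 From factorization to exact probabilities

### 3.1 The gluing

Fix distinct points $x,y_1,\dots,y_n\in\mathbb R^4\subset S^4$, and remove a ball of radius $\epsilon\rho_a$ around each $y_a$. Gluing the result to its mirror image along the $n$ boundary spheres gives $\Sigma_4(n-1)$. We insert $R$ at $x$ and $R^\dagger$ at the mirror point $x^*$. Define

$$
u_a=\frac{\epsilon^2\rho_a^2}{|x-y_a|^4},\qquad W=\sum_a u_a,\qquad p_a=\frac{u_a}{W}.\tag{3.1}
$$

The long-neck limit is $\epsilon\to0$. As in [5], it is taken before any large $N$ limit. The numbers $p_a$ stay fixed and can be any positive numbers with sum one. We call the detectors *symmetric* when $p_a=1/n$. The genus one configuration of [5] is $p_1=p_2=1/2$.

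### 3.2 The long-neck limit

Insert on each neck an orthonormal basis of gauge-invariant operators $B_a$, of dimension $E_a$ and charge $J_a$. Factorization gives

$$
\langle R^\dagger(x^*)R(x)\rangle_{G}=\mathcal Z_0\sum_{B_1,\dots,B_n}\prod_a(\epsilon\rho_a)^{2E_a}\,\Big|\Big\langle\prod_aB_a^\dagger(y_a)\,R(x)\Big\rangle\Big|^2,\tag{3.2}
$$

where the vacuum factor $\mathcal Z_0$ does not depend on the operators. The probability of an outcome is, by the definition of [5], its term in (3.2) divided by the total.

Charge conservation requires $\sum_aJ_a=\Delta$. By property 2, $\sum_aE_a\ge\Delta$, with equality only when every $B_a$ lies in the span of the Schur operators. The other terms are non-negative, carry powers of $\epsilon$ strictly greater than $2\Delta$, and have a finite sum at some $\epsilon_0>0$. By dominated convergence their sum is $o(\epsilon^{2\Delta})$.

By (2.1), the Schur channel $\mathbf R$ contributes $\mathcal Z_0W^\Delta f_R\,w(\mathbf R)$, where

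$$
w(\mathbf R)=C(\mathbf R;R)\prod_ap_a^{\Delta_a},\qquad \mathcal N_R(p)=\sum_{\mathbf R}w(\mathbf R).\tag{3.3}
$$

We conclude that, for all $n$, $N$, $R$ and at any coupling,

$$
\boxed{\ \lim_{\epsilon\to0}\frac{\langle R^\dagger(x^*)R(x)\rangle_{G=n-1}}{\mathcal Z_0W^\Delta f_R}=\mathcal N_R(p),\qquad P(R\to\mathbf R)=\frac{w(\mathbf R)}{\mathcal N_R(p)}.\ }\tag{3.4}
$$

All other outcomes have limiting probability zero. Eq. (3.4) differs from the genus one result of [5] whenever $\mathcal N_R\ne1$. The next section confirms (3.4) by a second calculation and locates the origin of the difference.

## 4 The correlator on $\Sigma_4(G)$

### 4.1 The propagator

We now work at zero coupling. The Gauss law still restricts the Fock space on each neck to color singlets. The projector onto singlets is a Haar integral over a Wilson line $U_a\in U(N)$ [16,17]. We therefore need the propagator of $\Phi$ in the flat connection that is trivial on each sheet and has transition function $U_a$ across neck $a$.

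Let $\iota_a$ be inversion in the $a$-th boundary sphere. The universal cover of $\Sigma_4(n-1)$ is tiled by the images of one sheet under reduced words $\gamma$ in the $\iota_a$. The lifts of $x^*$ are the points $\gamma x$ with $\gamma$ of odd length. The method of images gives the propagator between $x$ and $x^*$, as an operator on the adjoint representation:

$$
\mathcal G=\sum_{\gamma\ \mathrm{odd}}\frac{|\gamma'(x)|}{|x-\gamma x|^2}\,\mathrm{Ad}\,U_\gamma .\tag{4.1}
$$

Here $|\gamma'|$ is the local scale factor, and $U_\gamma$ is the product of the $U_a^{\pm1}$ over the necks crossed.

The word $\iota_a$ has coefficient

$$
\frac{\epsilon^2\rho_a^2}{(|x-y_a|^2-\epsilon^2\rho_a^2)^2}=u_a\big(1+O(\epsilon^2)\big).
$$

In a reduced word, each inversion acts on $x$ or on a point of a different ball, so its scale factor is $O(\epsilon^2)$. There are at most $n^k$ words of length $k$, and $|x-\gamma x|$ is bounded below. Hence (4.1) converges for small $\epsilon$, and uniformly in the $U_a$,

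$$
\mathcal G=W\Big(\sum_ap_a\,\mathrm{Ad}\,U_a+O(\epsilon^2)\Big).\tag{4.2}
$$

For polynomials in a complex matrix $X$, let $(O_1,O_2)$ be the average of $\overline{O_1}O_2$ with weight $e^{-\mathrm{tr}X^\dagger X}$. Equivalently, $(O_1,O_2)=\overline{O_1}(\partial_X)O_2|_{X=0}$. This reproduces the color contractions, so $(\chi_R,\chi_S)=f_R\delta_{RS}$.

By Wick's theorem, the correlator at fixed Wilson lines is

$$
\mathcal Z(U)\,\big(\chi_R(X),\chi_R(\mathcal GX)\big),\tag{4.3}
$$

where $\mathcal Z(U)$ is the twisted partition function. Without insertions only the vacuum survives on long necks, so $\mathcal Z(U)/\mathcal Z_0\to1$ uniformly in the $U_a$.

### 4.2 Unconstrained free fields

Without the Gauss law all $U_a$ equal $1$. Then $\mathcal G/W\to1$, and the correlator is asymptotic to $\mathcal Z_0W^\Delta f_R$. The numerators of the probabilities are unchanged, so

$$
P_{\rm ungauged}(R\to\mathbf R)=w(\mathbf R).\tag{4.4}
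$$

For symmetric detectors this is $n^{-\Delta}C$. This proves the conjecture (2.3), with $k_n=n$, for the propagators used in [5].

### 4.3 The gauge theory

In the gauge theory we must average (4.3) over the $U_a$. We use

$$
\int\prod_adU_a\ \chi_R\Big(\sum_aU_aX_aU_a^{-1}\Big)=\sum_{\mathbf R}\frac{g\,f_R}{\prod_af_{R_a}}\prod_a\chi_{R_a}(X_a).\tag{4.5}
$$

This is the character expansion of the product formula for Harish-Chandra integrals, familiar from Horn's problem [18]. It can be derived as follows. On a function of $\sum_aX_a$, all the derivatives $\partial_{X_a}$ act in the same way. Therefore

$$
\Big(\prod_a\chi_{R_a}(X_a),\ \chi_R\big(\textstyle\sum_aX_a\big)\Big)=\Big(\prod_a\chi_{R_a},\ \chi_R\Big)=g\,f_R.\tag{4.6}
$$

The Haar integrals project orthogonally onto polynomials invariant in each $X_a$. The products $\prod_a\chi_{R_a}(X_a)$ are an orthogonal basis of that space, so (4.6) gives (4.5).

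Setting $X_a=p_aX$ in (4.5) and pairing with $\chi_R$ yields

$$
\frac1{f_R}\int\prod_adU_a\,\Big(\chi_R(X),\ \chi_R\big(\textstyle\sum_ap_aU_aXU_a^{-1}\big)\Big)=\mathcal N_R(p),\tag{4.7}
$$

in agreement with (3.4).

Ref. [5] noted the presence of the Wilson line and expected it to become irrelevant on a large circle. That is true at fixed separation, where one neck dominates and its Wilson line can be gauged away. At opposite points of the circle two necks contribute equally. Their relative Wilson line remains in (4.2) however long the circle is.

As a check, take $n=2$ and use

$$
\int dU\ \mathrm{tr}\,(p_1X+p_2UXU^{-1})^2=(p_1^2+p_2^2)\,\mathrm{tr}X^2+\frac{2p_1p_2}{N}(\mathrm{tr}X)^2 .
$$

The analog of (4.7) for $\mathrm{tr}\,\Phi^2$ is then $p_1^2+p_2^2+2p_1p_2/N^2$. At large $N$ this is a sum over images of the whole operator, as required by the inheritance principle of [19]. Ungauged propagators would give $(p_1+p_2)^2$.

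For symmetric detectors, (3.3) gives

$$
\mathcal N_{[1]}=1,\qquad \mathcal N_{[2]}=1-\frac{(n-1)(N-1)}{2nN}.
$$

Hence, for $n,N\ge2$, no state-independent $k_n$ makes (2.3) hold in the gauge theory.

### 4.4 The missing probability and a sharp inequality

For real $t_a$, the matrix $\sum_at_aX_a$ is Gaussian with variance $\sum_at_a^2$. Thus

$$
\Big\|\chi_R\big(\textstyle\sum_at_aX_a\big)\Big\|^2=\big(\textstyle\sum_at_a^2\big)^\Delta f_R.\tag{4.8}
$$

In particular $f_R^{-1/2}\chi_R(\sum_a\sqrt{p_a}X_a)$ is a unit vector. It is the state that the ungauged theory sends along the necks. By (4.6), its squared overlap with the normalized state $\mathbf R$ is $w(\mathbf R)$.

It follows that $\mathcal N_R\le1$, and that $1-\mathcal N_R$ is the weight of states in which individual necks carry color. These states account for the deficit found in [5]. They are absent from the gauge theory, which resolves the second puzzle.

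Comparing coefficients in (4.8), the part of $\chi_R(\sum_aX_a)$ of degree $\Delta_a$ in each $X_a$ has squared norm $f_R\,\Delta!/\prod_a\Delta_a!$. Bessel's inequality and (4.6) give

$$
\sum_{\mathbf R:\ |R_a|=\Delta_a}C(\mathbf R;R)\le\frac{\Delta!}{\Delta_1!\cdots\Delta_n!}.\tag{4.9}
$$

This is an instance of the submultiplicativity of the Bombieri norm [20].

The bound has the correct exponential growth at every $N$. Summed over $R$, the left side of (4.9) is the squared Hilbert–Schmidt norm of the map that multiplies invariant polynomials of degrees $\Delta_a$. Apply this map to $\bigotimes_a(\mathrm{tr}X)^{\Delta_a}$ and use $\|(\mathrm{tr}X)^m\|^2=m!N^m$. This shows that the squared norm is at least $\Delta!/\prod_a\Delta_a!$. Summing over the charges,

$$
\sum_{|R|=\Delta}\sum_{\mathbf R}C(\mathbf R;R)\ge n^\Delta.\tag{4.10}
$$

With the count of channels (E.3), we obtain

$$
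n^\Delta e^{-\pi(1+\sqrt n)\sqrt{2\Delta/3}}\ \le\ \max_{|R|=\Delta,\ \mathbf R}C(\mathbf R;R)\ \le\ n^\Delta .\tag{4.11}
$$

So $k_n=n$ is the smallest constant for which (2.3) never exceeds one. For $n=2$ and $N\to\infty$, (4.11) reduces to Stanley's estimate of the largest LR coefficient; see [21].

## 5 Results for probabilities

Everything in this section is a mathematical consequence of (3.4). In asymptotic statements $n$ is fixed. We write $r(R)=(r_1,r_2,\dots)$ and $c(R)$ for the lists of row and column lengths, $\|\cdot\|$ for their Euclidean norm, and

$$
\Lambda=N+r_1(R).
$$

### 5.1 A single giant

The calculations are in Appendix A. An AdS giant $[L]$ splits only into AdS giants $[L_a]$. The numbers $N-1+L_a$ follow the multinomial law with $L+n(N-1)$ trials and probabilities $p_a$, conditioned on all $L_a\ge0$. For symmetric detectors, $L/N\to\ell>0$ and $n$ dividing $L$,

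$$
P\big([L]\to n\times[L/n]\big)\sim\frac{n^{n/2}}{\big(2\pi(n+\ell)N\big)^{(n-1)/2}} .\tag{5.1}
$$

A sphere giant $[1^L]$, with $L/N\to\ell\in(0,1]$, sends all but $O(1)$ of its charge to one of the symmetric detectors. In the limit the other detectors receive independent charges $j\ge0$, each with probability $\ell(1-\ell)^j$. In particular

$$
P\big([1^L]\text{ is detected intact}\big)\to\ell^{\,n-1}.\tag{5.2}
$$

For the two giant-splitting processes computed in [5], the large $N$ results compare as follows.

| Process | Ungauged propagators [5] | Gauge theory |
|---|---|---|
| $[N]\to[N/2],[N/2]$ | $\frac3{\sqrt8}\left(\frac{16}{27}\right)^N$ | $\sqrt{\frac{2}{3\pi N}}$ |
| $[1^N]\to[1^{N/2}],[1^{N/2}]$ | $\sqrt{\frac{\pi N}2}\,4^{-N}$ | $\sqrt{\frac{\pi N}8}\,2^{-N}$ |

### 5.2 Many giants

Let $R$ be any nonempty diagram, with $d$ boxes on its main diagonal. For a channel $\mathbf R$, let $S$ be the diagram with $r(S)=\sum_ar(R_a)$. Its columns are all the columns of all the fragments. We call the channel *columnwise* if $S=R$, meaning that each column of $R$ goes whole to one detector. Let $w_R^*$ be the largest weight $w$ of a columnwise channel.

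In Appendix B we prove, for all $N$ and $p$,

$$
w_R^*\le\mathcal N_R(p)\le D\,w_R^*,\qquad D=\binom{\Delta+4nd^2}{\Delta}.\tag{5.3}
$$

For symmetric detectors a best columnwise channel deals out the columns cyclically, and

$$
w_R^*=\prod_{(i,j)\in R}\frac{N-i+j}{n\,(N-i+\lceil j/n\rceil)} .\tag{5.4}
$$

Since $\log D\le4nd^2\log\big(e+e\Delta/(4nd^2)\big)$, these formulas determine $\log\mathcal N_R$ up to $o(\Delta)$ whenever $d^2=o(\Delta)$. No LR coefficient has to be evaluated.

To describe the fragments, define

$$
Q=\sum_a\Big\|r(R_a)-\frac{r(R)}n\Big\|^2+\|c(S)-c(R)\|^2 .
$$

The first term measures the failure of rows to divide evenly. The second measures the breaking of columns. For symmetric detectors and all $t\ge0$,

$$
P(Q\ge t)\le D\,(e^3N)^{n/8}\,e^{-t/(2\Lambda)}.\tag{5.5}
$$

A system of order $d$ giants, of either or both kinds, has $\Lambda=O(N)$ and $\|r(R)\|^2+\|c(R)\|^2$ of order $dN^2$. Using $\Delta\le d\Lambda$ in (5.5), we find that with probability tending to one

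$$
\frac{Q}{dN^2}=O\Big(\frac dN\log\frac{eN}d\Big).
$$

This vanishes for $d=o(N)$. Throughout that range, AdS giants divide evenly and sphere giants stay whole, up to a vanishing relative mean square error.

### 5.3 General LLM geometries

When $d\sim N$, the LR coefficients can compete with the norms, and (5.3) no longer fixes the leading behavior. One conclusion nevertheless holds for every $R$. Suppose $p_1=p_2$, and set

$$
m_i=\big\lfloor\tfrac12|r_i(R_1)-r_i(R_2)|\big\rfloor .
$$

We show in Appendix C that every most probable channel has all $m_i=0$, and that

$$
P\Big(\sum_im_i^2\ge t\Big)\le\exp\Big(\pi\sqrt{2n\Delta/3}-\frac t\Lambda\Big).\tag{5.6}
$$

For an LLM state, $\Lambda=O(N)$ and $\Delta=O(N^2)$. The root mean square difference between the rows of the two fragments is then $O(\sqrt N)$, with probability at least $1-e^{-N}$. A root mean square difference of at least $\delta N$ has probability at most $e^{-cN^2}$ for large $N$, where $c>0$ depends on $\delta$ and on the bound for $\Lambda/N$. Symmetric detectors therefore all see the same macroscopic diagram.

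### 5.4 The splitting of a ring

Let $R=[L^K]$ have $K$ rows of length $L$. Its LLM droplet is a ring of $K$ fermions around a disc of $N-K$ fermions. Take $n=2$ and $(p_1,p_2)=(p,q)$. The derivations are in Appendix D.

A channel is specified by the $K$ distinct levels $h_i=N-i+r_i(R_1)$, chosen from $I=\{N-K,\dots,N+L-1\}$. At finite $N$,

$$
P=\frac{\prod_{i=1}^Kb(h_i)}{e_K\big(b(h):h\in I\big)},\qquad b(h)=\binom Hhp^hq^{H-h},\qquad H=2N-K+L-1,\tag{5.7}
$$

where $e_K$ is the elementary symmetric polynomial. This is a canonical ensemble of free fermions.

Now let $K/N\to\kappa\in(0,1]$ and $L/N\to\ell\in(0,\infty)$. Define

$$
\eta(\xi)=\frac1\kappa\int_{1-\kappa}^1\log(\xi+u)\,du,\qquad \phi(\sigma)=\prod_{j\ge1}(1-\sigma^j),
$$

$$
\sigma_1=\frac pq\,\frac{1-\kappa+\ell-\xi}{1+\xi},\qquad \sigma_2=\frac qp\,\frac{1-\kappa+\xi}{1+\ell-\xi}.
$$

There are two regimes.

**Splitting.** Suppose $|\log(p/q)|<\eta(\ell)-\eta(0)$. Let $\xi\in(0,\ell)$ be the unique solution of $\eta(\xi)-\eta(\ell-\xi)=\log(p/q)$. With probability tending to one, the first fragment has rows

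$$
r_i(R_1)=s_N+m+\alpha_i-\beta_{K+1-i}\qquad(1\le i\le K).\tag{5.8}
$$

Here $s_N$ is deterministic with $s_N/N\to\xi$, and $m$ is an integer of order one with the discrete Gaussian weights in (D.2). The partitions $\alpha$ and $\beta$ become independent, with laws $\phi(\sigma_1)\sigma_1^{|\alpha|}$ and $\phi(\sigma_2)\sigma_2^{|\beta|}$. Both fragments are thus rings of $K$ fermions with finitely many edge excitations, and

$$
P\big(\text{both fragments are rectangles with }K\text{ rows}\big)\to\phi(\sigma_1)\,\phi(\sigma_2)>0.\tag{5.9}
$$

For $p=q$ and even $L$,

$$
P\big([L^K]\to2\times[(L/2)^K]\big)\to\frac{\phi(\sigma)^2}{\sum_{m\in\mathbb Z}\sigma^{m^2}},\qquad\sigma=\frac{2-2\kappa+\ell}{2+\ell}.\tag{5.10}
$$

The number $\sigma$ is the ratio of the squared inner and outer radii of each outgoing ring.

**No splitting.** Suppose $\log(q/p)>\eta(\ell)-\eta(0)$. Then $R_1$ has $O(1)$ boxes, with limiting law $\phi(\sigma_1)\sigma_1^{|R_1|}$ evaluated at $\xi=0$. The same holds with the detectors exchanged.

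For example, the annulus $(\det\Phi)^N$ has $\eta(1)-\eta(0)=\log4$, so it splits for $1/5<p<4/5$. At $p=1/2$ both fragments are exact annuli with limiting probability $\phi(1/3)^2\approx0.31$.

The nonzero limit (5.10) does not extend to all $n$. For symmetric detectors and $n$ dividing $L$,

$$
P\big([L^K]\to n\times[(L/n)^K]\big)\to0\qquad\text{if}\qquad(n-1)\,\frac{n-n\kappa+\ell}{n+\ell}\ge1.\tag{5.11}
$$

## 6 Summary and Outlook

We have evaluated the higher genus normalization of half-BPS transition probabilities in the long-neck limit. For ungauged fields it gives the formula conjectured in [5]. In the gauge theory it contains the additional factor $\mathcal N_R$, the weight of the outgoing state in which every neck is a color singlet. Including this factor makes the Schur probabilities sum to one. It also removes the exponential suppression of the even splitting of an AdS giant and of the splitting of an LLM ring into two. These are detection probabilities in the Euclidean sense of [5], and they do not signal an instability of BPS states.

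Several questions remain open.

- For general $R$ with $d\sim N$, we have shown that symmetric fragments share one shape, but we have not determined that shape or the asymptotics of $\mathcal N_R$. Eq. (5.11) suggests a phase transition for rings when $n\ge3$.
- At finite neck length unprotected operators contribute. Our formula then gives the probabilities conditioned on Schur outcomes. The opposite order of limits, with $N\to\infty$ first, is not covered here.
- A bulk derivation of (5.9) would require the classical actions of the numerator and the genus one denominator to cancel. It would be a quantitative test of the bulk gluing picture proposed in [5].

## Appendix A: Single giants

For a row or a column, the allowed fragments are rows or columns respectively, and $g=1$.

For the AdS giant, $f_{[L]}=(N+L-1)!/(N-1)!$. Hence $w\propto\prod_ap_a^{L_a}/(N-1+L_a)!$, which is the conditioned multinomial law with $M=L+n(N-1)$ trials. For $p_a=1/n$, the unconditioned $L_a$ have mean $L/n$ and variance at most $M$. By Chebyshev's inequality the conditioning event has probability tending to one. Stirling's formula applied to $n^{-M}M!/((M/n)!)^n$ gives (5.1).

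For the sphere giant, $f_{[1^L]}=\prod_{i=0}^{L-1}(N-i)$. Consider channels in which $L_1$ is a largest charge, and put $j=L-L_1$. Since $\prod_{a\ge2}f_{[1^{L_a}]}\ge f_{[1^j]}$,

$$
C\le\prod_{i=0}^{j-1}\frac{N-L_1-i}{N-i}\le\Big(1-\frac L{nN}\Big)^j .
$$

For fixed $L_2,\dots,L_n$ we have $C\to(1-\ell)^j$. Dominated convergence, with $n$ choices of the largest fragment, gives

$$
n^L\mathcal N_{[1^L]}\to n\Big(\sum_{j\ge0}(1-\ell)^j\Big)^{n-1}=n\,\ell^{\,1-n}.
$$

The geometric law and (5.2) follow. For $L=N$ and $n=2$ this limit is $2$, and the equal split has $C=\binom N{N/2}^{-1}$. This gives the second line of the table.

## Appendix B: Many giants

### B.1 A bound on multiplicities

Use the dimensions $\dim_{d|d}$ of Appendix E. Since $\dim_{d|d}R\ge1$, the product rule gives $g\le\prod_a\dim_{d|d}R_a$. By (E.1), with $[t^\Delta]$ denoting a coefficient,

$$
\sum_{\mathbf R}g^2\le[t^\Delta]\Big(\frac{1+t}{1-t}\Big)^{2nd^2}\le[t^\Delta](1-t)^{-4nd^2}\le D.\tag{B.1}
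$$

### B.2 Columnwise channels are optimal

We claim that $w(\mathbf R)\le g^2w_R^*$ for every channel. Together with (B.1), this proves (5.3).

Assume $g\ne0$, and set $k_{aj}=c_j(R_a)$ for $a\le n$ and $j\le\Delta$. Then

$$
\log\frac{g^2f_R}{w(\mathbf R)}=\sum_{a,j}F_{aj}(k_{aj}),\qquad F_{aj}(k)=\sum_{i=1}^k\log\frac{N-i+j}{p_a}.\tag{B.2}
$$

Each $F_{aj}$, interpolated linearly on $[0,N]$, is concave.

The decreasing rearrangement of $(k_{aj})$ is $c(S)$, which is dominated by $c(R)$. By Rado's theorem, $(k_{aj})$ is a convex combination of permutations of $c(R)$, padded with zeros. By concavity, one of these permutations gives a value of the sum in (B.2) that is no larger.

For $j'>j$, the difference $F_{aj'}(k)-F_{aj}(k)$ increases with $k$. Sorting the entries for each fixed $a$ into decreasing order therefore cannot increase the sum. The sorted entries define a columnwise channel, which has $g=1$. This proves the claim.

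For symmetric detectors we must minimize

$$
\prod_af_{R_a}=\prod_{i=1}^N\prod_a\frac{(N-i+r_i(R_a))!}{(N-i)!}\tag{B.3}
$$

at fixed row sums $r_i(R)$. The factorial is log-convex, so each row should be divided as evenly as possible. Sending column $j$ to detector $j\bmod n$ achieves this in all rows at once. That column becomes column $\lceil j/n\rceil$ of its fragment, which gives (5.4).

### B.3 Concentration

Define

$$
\Psi(v)=\sum_{i=1}^N\log\frac{\Gamma(N-i+1+v_i)}{\Gamma(N-i+1)},
$$

so that $\log f_{R_a}=\Psi(r(R_a))$. The digamma function obeys $1/z\le\psi'(z)\le1/z+1/z^2$ for $z>0$.

Put $v=r(R)/n$ and $\psi_i=\psi(N-i+1+v_i)$. If $g\ne0$ then $R_a\subseteq R$, so all the arguments in row $i$ lie in $[N-i+1,\Lambda]$. Taylor's theorem gives

$$
\sum_a\log f_{R_a}-n\Psi(v)\ge\sum_i\psi_i\big(r_i(S)-r_i(R)\big)+\frac1{2\Lambda}\sum_a\|r(R_a)-v\|^2.\tag{B.4}
$$

The partial sums $T_i=\sum_{k\le i}(r_k(S)-r_k(R))$ are non-negative, and $T_N=0$. Also $\psi_i-\psi_{i+1}\ge1/\Lambda$. Summing by parts, the linear term in (B.4) is at least

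$$
\frac1\Lambda\sum_iT_i=\frac1\Lambda\sum_kk\big(r_k(R)-r_k(S)\big)=\frac{\|c(R)\|^2-\|c(S)\|^2}{2\Lambda}\ge\frac{\|c(R)-c(S)\|^2}{2\Lambda}.
$$

The last step uses $c(S)\cdot(c(R)-c(S))\ge0$, which follows from dominance by another summation by parts. Thus the left side of (B.4) is at least $Q/(2\Lambda)$.

For the cyclic channel the linear term vanishes, and $\sum_a(r_i(R_a)-v_i)^2\le n/4$ in each row. The upper bound on $\psi'$ shows that, for this channel, the left side of (B.4) is at most

$$
\frac n8\sum_{k=1}^N\Big(\frac1k+\frac1{k^2}\Big)\le\frac n8(\log N+3).
$$

Consequently

$$
P(R\to\mathbf R)\le\frac{w(\mathbf R)}{w_R^*}\le g^2(e^3N)^{n/8}e^{-Q/(2\Lambda)}.
$$

Summing over channels with $Q\ge t$ and using (B.1) proves (5.5).

## Appendix C: Equality of the fragments

Take a channel with $g\ne0$. Replace $R_1$ and $R_2$ by the diagrams whose rows are the ceiling and the floor of $\frac12(r(R_1)+r(R_2))$. By (E.2), multiplied by the remaining Schur functions, $g$ does not decrease. Since $p_1=p_2$, the factor $\prod_ap_a^{\Delta_a}$ is unchanged.

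In row $i$, let $h\ge h'$ be the two numbers $N-i+r_i(R_a)$, $a=1,2$. They are replaced by $h-m_i$ and $h'+m_i$, where $h-h'\ge2m_i$ and $h\le\Lambda$. The product (B.3) changes in this row by the factor

$$
\frac{(h-m_i)!\,(h'+m_i)!}{h!\,h'!}=\prod_{k=1}^{m_i}\frac{h'+k}{h-m_i+k}\le\Big(1-\frac{m_i}\Lambda\Big)^{m_i}\le e^{-m_i^2/\Lambda}.
$$

The probability of the original channel is therefore at most $e^{-\sum_im_i^2/\Lambda}$ times that of the new one. So a most probable channel has all $m_i=0$. Bounding the new probability by one and counting channels with (E.3) gives (5.6).

## Appendix D: Rings

### D.1 The exact law

All fragments of $[L^K]$ have at most $K$ rows, so $g$ can be computed in $U(K)$, where $[L^K]=\det^L$. By Schur's lemma, $g=1$ if $r_{K+1-i}(R_2)=L-r_i(R_1)$ for all $i\le K$, and $g=0$ otherwise. The levels of $R_2$ are then $H-h_i$. Eq. (B.3) gives

$$
w\propto\prod_{i=1}^K\frac{p^{h_i}q^{H-h_i}}{h_i!\,(H-h_i)!},
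$$

which is (5.7).

### D.2 The most probable channel

We have

$$
\frac{b(h+1)}{b(h)}=\frac pq\,\frac{H-h}{h+1}.\tag{D.1}
$$

Thus $\log b$ is concave on $I$, with second difference at most $-1/(N+L)$. The $K$ largest weights occupy an interval $\{N-K+s,\dots,N+s-1\}$, which corresponds to $R_1=[s^K]$. Call this value $s_N$.

Increasing $s$ by one multiplies the weight by $z(s)=b(N+s)/b(N-K+s)$, which decreases with $s$. If $s/N\to\xi'$, then (D.1) gives a Riemann sum:

$$
\frac1K\log z(s)\to\log\frac pq+\eta(\ell-\xi')-\eta(\xi').
$$

In the splitting regime it follows that $s_N/N\to\xi$.

By (D.1), the outward ratios of consecutive weights at the upper and lower ends of the interval tend to $\sigma_1$ and $\sigma_2$. Both are positive. They are less than one by the equation for $\xi$ and the inequalities $\log(1-\kappa+y)<\eta(y)<\log(1+y)$.

### D.3 Fluctuations

Choose $\tau$ such that $b\ge\tau$ on the optimal interval and $b\le\tau$ on the rest of $I$. Every channel is obtained by creating holes in the interval and equally many particles outside it. Its relative weight is the product of $b/\tau$ over the particles and $\tau/b$ over the holes.

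Number the sites on each side of each end by $j=0,1,\dots$, assigning each interior site to a nearest end. For large $N$ there is a fixed $c>0$ for which the following bounds hold.

- A particle has weight at most $e^{-cj}$, by log-concavity and $\sigma_1,\sigma_2<1$.
- A hole has weight at most $e^{-cj}$, because the bound on the second difference gives $\log(b/\tau)\ge j(K-1-j)/(2(N+L))$, with $j\le(K-1)/2$.

A channel is thus labeled by four finite sets of non-negative integers. Its relative weight has an $N$-independent bound, whose sum is at most $\prod_{j\ge0}(1+e^{-cj})^4<\infty$.

Let $m$ be the number of particles minus the number of holes at the upper end. The usual correspondence between fermion states and charged partitions identifies the labels with the triples $(m,\alpha,\beta)$ of (5.8). Put $z_N=z(s_N)$. Near $s_N$ we have $z(s+1)/z(s)\to\sigma_1\sigma_2$. A fixed triple therefore has relative weight

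$$
(1+o(1))\ z_N^{\,m}\,(\sigma_1\sigma_2)^{m(m-1)/2}\,\sigma_1^{|\alpha|}\sigma_2^{|\beta|}.\tag{D.2}
$$

Optimality of $s_N$ gives $\sigma_1\sigma_2+o(1)\le z_N\le1$.

Along any subsequence on which $z_N$ converges, dominated convergence applies to the sum of (D.2). Since $\sum_\alpha\sigma^{|\alpha|}=1/\phi(\sigma)$, the limiting laws of $\alpha$ and $\beta$ are those stated in Section 5.4. They do not depend on the subsequence, which proves (5.9).

For $p=q$ and even $L$, the symmetry $b(h)=b(H-h)$ gives $s_N=L/2$ and $z_N\to\sigma$. The weight of $m$ becomes $\sigma^{m^2}$, which proves (5.10).

In the regime without splitting, $z(0)$ is exponentially small, $s_N=0$, and $\sigma_1<1$ at $\xi=0$. Take $\tau=b(N)$. The same bounds hold, and there are no sites below the interval. By concavity, a hole at fixed distance $j$ from the lower end has weight at most $z(0)^{1-j/K}\to0$. Only neutral excitations of the upper end survive, and they have weight $\sigma_1^{|R_1|}$.

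### D.4 More than two fragments

Let $L=ns$, and let $\sigma=(n-n\kappa+\ell)/(n+\ell)$. For fixed partitions $\alpha^{(1)},\dots,\alpha^{(n-1)},\beta$, consider

$$
r_i(R_a)=s+\alpha^{(a)}_i\quad(a<n),\qquad r_i(R_n)=s-\beta_{K+1-i}.
$$

Removing determinants in $U(K)$ shows that $g=g(\alpha^{(1)},\dots,\alpha^{(n-1)};\beta)$. By the product formula for $f$, the weight relative to the equal split tends to $g^2\sigma^{|\beta|}$.

The $N\to\infty$ limit of (4.10), with $n-1$ factors, shows that the sum of $g^2$ over all these partitions with $|\beta|=k$ is at least $(n-1)^k$. By Fatou's lemma, the inverse probability of the equal split has lower limit at least $\sum_k((n-1)\sigma)^k$. This proves (5.11).

## Appendix E: Identities and quoted results

A decreasing list is *dominated* by another with the same total if none of its partial sums is larger.

**LR coefficients [22].** If $g\ne0$, then each $R_a\subseteq R$ and $r(R)$ is dominated by $r(S)=\sum_ar(R_a)$. Equivalently, $c(S)$ is dominated by $c(R)$. If $S=R$, then $g=1$.

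**Rado's theorem [23].** If the decreasing rearrangement of a vector is dominated by $c$, then the vector is a convex combination of permutations of $c$.

**Hook Schur functions [24].** Let $\dim_{d|d}\lambda$ be the dimension of the covariant representation of $GL(d|d)$ labeled by $\lambda$. It is a non-negative integer, and it is positive exactly when $\lambda$ has at most $d$ diagonal boxes. These dimensions multiply according to the LR rule, and

$$
\sum_\lambda(\dim_{d|d}\lambda)^2\,t^{|\lambda|}=\Big(\frac{1+t}{1-t}\Big)^{2d^2}.\tag{E.1}
$$

**Schur log-concavity [25].** Lam, Postnikov and Pylyavskyy proved that for all partitions $\lambda,\mu$, with operations taken row by row,

$$
\chi_{\lceil(\lambda+\mu)/2\rceil}\,\chi_{\lfloor(\lambda+\mu)/2\rfloor}-\chi_\lambda\,\chi_\mu\tag{E.2}
$$

is a non-negative combination of Schur functions.

**The number of channels.** For every $t>0$, the number of $n$-tuples of partitions with $\Delta$ boxes in total is at most $e^{t\Delta}\phi(e^{-t})^{-n}\le e^{t\Delta+n\pi^2/(6t)}$. Minimizing over $t$ gives the standard bound

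$$
\#\{\mathbf R\}\le e^{\pi\sqrt{2n\Delta/3}}.\tag{E.3}
$$
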